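\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\sd{{\bf S}^{d-1}}
\def\dk{\partial K}
\def\dl{\partial L}
\def\cS{{\cal S}}
\def\cB{{\cal B}}
\def\cG{{\cal G}}
\def\cA{{\cal A}}
\def\cL{{\cal L}}
\def\cH{{\cal H}}
\def\cE{{\cal E}}
\def\la{\langle}
\def\ra{\rangle}
\def\dist{\mathop{\rm dist}}
\def\bs{\bigskip\noindent}
\def\ms{\medskip\noindent}
\def\endofproof{~\rule{6pt}{6pt}}

\begin{document}

\begin{center}
{\Large\bf Rigidity of Scattering Lengths and Travelling Times for Smooth Unions of Convex Bodies and for Generic Obstacles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\footnotesize

\noindent
{\sc Abstract.} We consider obstacles in $\R^d$ ($d\geq 2$) with $C^\infty$ boundaries. Two generic obstacles with almost the same travelling times are shown to have the same accessible boundary, with no assumption on convexity or on trapped rays. For finite disjoint unions of convex bodies no genericity is needed: two such unions with almost the same travelling times coincide if the bodies of one of them are strictly convex. This settles the smooth planar case. We also show that in every dimension the non-trapped incoming rays can form a disconnected set, so that the earlier proof for $d\geq 3$ is incomplete.

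\normalsize

\section{Introduction}

By an {\it obstacle} we mean the closure $K$ of a bounded open subset of $\R^d$ ($d\geq 2$) with $C^\infty$ boundary and connected exterior $\Omega_K=\R^d\setminus K$. Its {\it scattering rays} are the generalized geodesics of the exterior that go to infinity in both directions. Almost every incoming line produces a {\it simply reflecting} one, that is, a billiard trajectory with finitely many reflections and no tangencies (see \cite{CFS}, \cite{PS}). We ask how much of $K$ is determined by the lengths of these rays. This is the billiard form of the lens rigidity problem for Riemannian metrics, and in both settings trapped rays are the main difficulty. See \cite{CGL}, and \cite{FL} for a related problem on closed billiards.

\subsection{The Scattering Length Spectrum}

Parametrized by arc length, a scattering ray equals $a_-+t\omega$ for $t\ll0$ and $a_++t\theta$ for $t\gg0$. We call $(a_-,\omega)$ and $(a_+,\theta)$ its {\it asymptotes}. Its {\it sojourn time} is $\la a_-,\omega\ra-\la a_+,\theta\ra$. The {\it scattering length spectrum} (SLS) assigns to $(\omega,\theta)\in\sd\times\sd$ the set of sojourn times of the rays with these directions. Two obstacles have {\it almost the same SLS} if their sets agree for almost all $(\omega,\theta)$.

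\subsection{Travelling Times}

Fix a sphere $S_0$ enclosing the obstacles. The {\it travelling times} between $x,y\in S_0$ are the lengths inside $S_0$ of the scattering rays that enter at $x$ and leave at $y$. Two obstacles have {\it almost the same travelling times} if these sets agree for almost all $(x,y)$. Both kinds of data are used through the following notion.

\bs
{\bf Definition 1.1.} The {\it scattering map} $\cS_K$ sends the incoming asymptote of a simply reflecting scattering ray to its outgoing asymptote. Obstacles $K$ and $L$ {\it have the same scattering map} if $\cS_K=\cS_L$ almost everywhere in $\R^d\times\sd$.

\bigskip

This holds whenever the exteriors have conjugate flows in the sense of \cite{NS1}. By \cite{St1} and \cite{NS2}, it therefore holds for obstacles with almost the same SLS or travelling times, under the generic non-degeneracy conditions of those papers.

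\subsection{Unions of Convex Bodies}

A convex body is called {\it strictly convex} if the second fundamental form of its boundary is positive definite. The main theorem of Noakes and Stoyanov \cite{NS1} asserts that two finite disjoint unions of strictly convex bodies with $C^3$ boundaries coincide if their flows are conjugate. The proof deforms a free ray into a given one through non-trapped rays. It thus rests on the claim (\cite{NS1}, Proposition 2.4) that the non-trapped incoming vectors on $S_0$ form a connected set.

A. Gansemer observed that this claim fails for $d=2$, and a separate planar argument was given in \cite{NS3}. The later paper of Gurfinkel, Noakes and Stoyanov \cite{GNS} nevertheless reports the planar case as unknown, except under an additional hypothesis relating the rays of the two obstacles. For $d\geq3$ it again uses connectedness. We prove

\bs
{\bf Theorem 1.2.} {\it Let $d\geq2$. Let $K$ be a finite disjoint union of strictly convex bodies and $L$ a finite disjoint union of convex bodies in $\R^d$, all with $C^\infty$ boundaries. If $K$ and $L$ have the same scattering map, then $K=L$.}

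\bs
{\bf Corollary 1.3.} {\it Let $K$ and $L$ be unions as in Theorem 1.2. If they have almost the same travelling times, then $K=L$. If the bodies of $L$ are strictly convex too, then having almost the same SLS also implies $K=L$.}

\bigskip

A new method is needed for $d\geq3$ as well, because the connectedness claim is false there too.

\bs
{\bf Proposition 1.4.} {\it For every $d\geq2$ there is a finite disjoint union of unit balls in $\R^d$ for which the set of non-trapped incoming vectors on $S_0$ is disconnected.}

\bigskip

We do not deform whole rays. We study instead the set of vectors in the common exterior whose $K$-trajectory and $L$-trajectory have the same asymptotes, whatever they do on the way. A unique continuation property of smooth mirrors (Lemma 4.2) restricts the boundary of this set in one way when applied to the future, and in an incompatible way when applied to the past. An argument of Hopf's type (Lemma 3.2) shows that the trapped set does not interfere.

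\subsection{General Obstacles}

Let $\cA_K$ be the {\it accessible boundary} of $K$, i.e. the closure of the set of reflection points of simply reflecting scattering rays. Livshits' example (\cite{M}, Ch. 5) shows that the rest of $\dk$ cannot be recovered in general. Stoyanov \cite{St2} proved uniqueness for non-degenerate obstacles that satisfy a condition on conjugate points and whose trapped incoming vectors form a totally disconnected set. For generic obstacles we need neither assumption, and local data suffice. Obstacles are given the $C^\infty$ topology of embeddings of their boundaries.

\bs
{\bf Theorem 1.5.} {\it For every $d\geq2$ there is a residual set $\cG$ of obstacles in $\R^d$ such that the following hold for all $K,L\in\cG$.}

(a) {\it If $\cS_K$ and $\cS_L$ are defined and equal on an open set, then the scattering rays with incoming asymptotes in this set are the same for $K$ and $L$.}

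(b) {\it If $K$ and $L$ have the same scattering map, then $\cA_K=\cA_L$. If in addition the trapped vectors of $K$ have measure zero, then $K=L$.}

\bigskip

Two questions are left open. Our proof of Theorem 1.2 uses derivatives of all orders, so it does not cover the $C^3$ boundaries allowed in \cite{NS1}. We also do not know whether $L$ in Theorem 1.2 may be an arbitrary obstacle.

\section{Preliminaries}

In Sects. 2--4, $K$ and $L$ are unions of convex bodies as in Theorem 1.2. Tangent rays continue straight on. Trajectories are then defined for all times and depend continuously on their initial vectors.

Let $U^\pm_K$ be the open set of $\sigma\in\Omega_K\times\sd$ whose trajectories escape as $t\to\pm\infty$, and let $e^\pm_K(\sigma)$ be the corresponding asymptote. The maps $e_K^\pm$ are continuous, and a trajectory is determined by either asymptote. Let $\Lambda$ be the complement of $U_K^+\cup U_K^-$. By Poincar\'e's recurrence theorem, $U_K^+$ and $U_K^-$ differ by a null set.

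\ms
{\bf Jacobi fields.} An infinitesimal variation of a trajectory is described by a Jacobi field $J(t)$ orthogonal to it. Between reflections $J$ is affine. At a reflection with angle of incidence $\varphi$, the norm $|J|$ is continuous and $\la J,J'\ra$ increases by $2\cos\varphi\,{\rm II}(u,u)$. Here ${\rm II}\geq0$ is the second fundamental form and $u$ is the variation of the reflection point, so $|J|\leq|u|\leq|J|/\cos\varphi$. Hence $|J|^2$ is convex, and a non-zero Jacobi field vanishes at most once. If it vanishes at a positive time, then $\la J,J'\ra<0$ at time $0$.

\ms
{\bf Sections and discs.} Consider unit vectors based on a hyperplane $H$ near a point of $\Omega_K$ and nearly normal to $H$. We give them coordinates $z=(y,\xi)$, where $y\in H$ is the base point and $\xi$ is the component of the vector along $H$. A {\it section} is a small ball $D\subset\R^m$, $m=2d-2$, in these coordinates. The invariant measure on $D$ is $d\mu=dy\,d\xi$, and $\la J,J'\ra=\la\delta y,\delta\xi\ra$ at time $0$.

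Given a constant $C_0$, a {\it diverging disc} of radius $r$ at $(y,\xi)$ is the graph of a map $g$ on the ball $B(y,r)$ such that $g(y)=\xi$ and
$$|g(y')-g(y'')|\leq C_0|y'-y''|,\qquad \la g(y')-g(y''),y'-y''\ra\geq |y'-y''|^2/C_0 .$$
For a {\it converging disc} these inequalities are required of $-g$. The difference of the maps defining a diverging and a converging disc is strongly monotone. Hence there is $A=A(C_0)$ such that
\begin{equation}\label{meet}
\begin{array}{c}
\mbox{a converging and a diverging disc of radius $A\delta$ intersect}\\
\mbox{whenever their centres are at distance at most $\delta$.}
\end{array}
\end{equation}
A smooth foliation of a section with $(d-1)$-dimensional leaves is {\it converging} ({\it diverging}) if $\la\delta y,\delta\xi\ra$ is negative (positive) definite on the leaves. For example, the level sets of a future reflection point form a converging foliation.

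\ms
{\bf Boundaries.} Let $O\subset D$ be a {\it regular} open set, i.e. the interior of its closure, and let $F$ be its boundary in $D$. A {\it piece} of $F$ is a non-empty relatively open subset. Every ball that meets $F$ meets both $O$ and $D\setminus\overline O$, so it is disconnected by $F$. Consequently:

\ms
(F1) no piece of $F$ has zero $(m-1)$-dimensional Hausdorff measure;

\noindent
(F2) if a piece of $F$ lies in a smooth hypersurface, then it is open in the hypersurface, and $O$ is locally one side of it.

\medskip

The next lemma reduces Corollary 1.3 to Theorem 1.2. The idea of differentiating the lengths is taken from \cite{St1} and \cite{NS2}.

\bs
{\bf Lemma 2.1.} {\it Under either assumption of Corollary 1.3, $K$ and $L$ have the same scattering map.}

\bs
{\it Proof.} There are no conjugate points, so simply reflecting rays are locally parametrized by their ends $(x,y)\in S_0\times S_0$. Their lengths give countably many smooth functions on open subsets of $S_0\times S_0$. The rays with a tangency lie in countably many smooth families with $m-1$ parameters, so their ends form a null set.

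Let $T$ be one of the length functions of $K$. At almost every point $T$ equals one of the length functions of $L$. The gradients of two smooth functions agree almost everywhere on the set where the functions agree, and the gradient of a length function determines the directions at $x$ and $y$. Hence $\cS_K=\cS_L$ almost everywhere.

For the SLS, strict convexity implies that simply reflecting rays with at least one reflection are locally parametrized by $(\omega,\theta)$. The differential of the sojourn time is $\la a_-,d\omega\ra-\la a_+,d\theta\ra$. The same argument gives $\cS_K=\cS_L$ on almost all lines that meet $K$, and by symmetry on almost all that meet $L$. On the other lines both maps are the identity.\endofproof

\section{The Trapped Set}

This section concerns $K$ only, and we write $U^\pm=U^\pm_K$. The arguments descend from Hopf's method and from the local ergodic theorem of Sinai and Chernov \cite{SC}. For $d\geq3$ the proof of that theorem needs a regularity property of the singular sets, established in \cite{BCST} for algebraic boundaries. We therefore give a direct proof of what we use.

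Fix a section $D$ whose closure lies in a slightly larger section. Let $\Gamma_n^+$ be the closed set of vectors whose forward trajectory has a tangency preceded by at most $n$ reflections. Define $\Gamma^-_n$ in the same way for the past.

\bs
{\bf Lemma 3.1.} {\it There are constants $C,C_0>0$, $\lambda\in(0,1)$ and sets $E^+(\delta,n)\subset D$ of measure at most $C\delta\lambda^n$ with the following property for all $n$ and all small $\delta$. At almost every $z\in D\setminus E^+(\delta,n)$ with $\dist(z,\Gamma_n^+)>C\delta$ there is a converging disc of radius $\delta$, which lies in $U^+$ if $z\in U^+$ and in $\Lambda$ if $z\in\Lambda$. The same holds for diverging discs, with $-$ in place of $+$.}

\bs
{\it Proof.} {\bf Step 1.} Let the ball $|x|<R$ contain $K$ and the base points of the section. Let $\epsilon\in(0,1)$ be less than the distances between the bodies and from the base points to $K$. Let $\kappa>0$ be a lower bound for the principal curvatures.

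Consider a trajectory without tangencies from $z$ to a point $q$, which is either a reflection point or the point where it crosses $|x|=R+1$. If $J$ vanishes at $q$, then $f=|J|^2$ is convex and non-increasing up to $q$. To stay in $|x|\leq R+1$ for time $t_0=5(R+1)$, the direction must vary by at least $1/2$ in total. Thus $\sum\cos\varphi_i\geq1/4$ over any such time interval. The jumps of $f'$ then give $-f'(s)\geq\kappa f(s+t_0)$, and by convexity
$$f(s-1)\geq(1+\kappa)f(s+t_0).$$
So $f$ decays at a uniform exponential rate. By convexity again, $-f'(0)\geq cf(0)$ for some constant $c>0$. Moreover $|J'|\leq|J|/\epsilon$ at the start of each segment, since $\la J,J'\ra\leq0$ at its end.

Denote by $\ell_i(z)$ the oriented line of the segment that follows the $i$th reflection. The estimates above show that the nearby trajectories through $q$ form a converging disc with a uniform constant $C_0$, along which
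\begin{equation}\label{contr}
|dz|\leq C_1|dy|,\qquad |d\ell_i|\leq C_1\lambda^i|dy|
\end{equation}
for some uniform $C_1$ and $\lambda<1$.

\ms
{\bf Step 2.} The set $\cL$ of lines tangent to $K$ is a finite union of compact smooth hypersurfaces in the space of lines. Put
$$E^+(\delta,n)=\{z\in D:\ \dist(\ell_i(z),\cL)\leq2C_1\delta\lambda^i\ \mbox{ for some }i>n\}.$$
The map $z\mapsto\ell_i(z)$ locally preserves measure, and its multiplicity is at most the number of bodies. Hence $\mu(E^+(\delta,n))\leq C\delta\lambda^n$.

Let $z\notin E^+(\delta,n)$ have no tangencies, and let $\dist(z,\Gamma^+_n)>2C_1\delta$. The disc of Step 1 can be enlarged until a tangency appears on one of its segments. As long as its radius is at most $\delta$, (\ref{contr}) shows that its points $z'$ satisfy
\begin{equation}\label{margin}
\dist(z',\Gamma_n^+)\geq C_1\delta,\qquad\dist(\ell_i(z'),\cL)\geq C_1\delta\lambda^i\quad(i>n)
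\end{equation}
for all segments before $q$. So no tangency appears, and the disc reaches radius $\delta$. If $z\in U^+$, we take $|q|=R+1$ and obtain a disc in $U^+$.

\ms
{\bf Step 3.} Let now $z\in\Lambda$, and let $W_k(z)$ be the disc of radius $\delta$ on which the $k$th reflection point $x_k$ is constant. By the Borel--Cantelli lemma, almost every $z$ satisfies $\dist(\ell_i(z),\cL)\geq i^{-2}$ for large $i$. Together with (\ref{contr}) and (\ref{margin}), this gives an integer $M=M(z)$ such that
$$\cos\varphi_i\geq 1/(Mi^2)\quad\mbox{on }W_k(z),\qquad 1\leq i\leq k,$$
for every $k$. In the local coordinates $(x_k,y)$ we have $d\mu=\Delta_k\,dx_k\,dy$, where
$$\Delta_k=\frac1{\det\cH}\,\prod_{i=0}^{k-1}\frac{\cos\varphi_i\cos\varphi_{i+1}}{|x_{i+1}-x_i|^{d-1}} .$$
Here $x_0=y$, $\varphi_0$ is the angle with the normal to $H$, and $\cH$ is the Hessian of the length with respect to $x_1,\dots,x_{k-1}\in\dk$ in orthonormal frames. The factors of the product are the determinants of the mixed second derivatives of $|x_{i+1}-x_i|$, and the formula follows by elimination in the linearized law of reflection.

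The matrix $\cH$ is block tridiagonal, and its blocks depend smoothly on three consecutive points. Also $\cH\geq{\rm diag}(2\kappa\cos\varphi_i)$, so the $(i,j)$ block of $\cH^{-1}$ is $O((\cos\varphi_i\cos\varphi_j)^{-1/2})$. Along $W_k(z)$ we have $|dx_i|\leq C\lambda^i|dy|/\cos\varphi_i$. Using $d\log\det\cH={\rm tr}(\cH^{-1}d\cH)$, we get
$$|d\log\Delta_k|\leq CM^2\sum_{i\geq1}i^4\lambda^i\,|dy| .$$
Thus $\Delta_k$ varies on $W_k(z)$ by a factor that is bounded independently of $k$.

Fix $M$ and an open ball $G$ whose concentric double $2G$ lies in $U^-$. Let $Y_k$ be the set of the points $z$ under consideration with $M(z)\leq M$ and $W_k(z)\cap G\neq\emptyset$. For $z\in Y_k$, a proportion bounded below of the measure $\Delta_k\,dy$ on $W_k(z)$ lies in $2G$. In each level set of $x_k$, cover $Y_k$ by such discs with bounded overlap, and then integrate over $x_k$. This gives
$$\mu(Y_k)\leq C'\mu\{z\in2G:\ z\mbox{ has at least $k$ forward reflections}\},$$
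with $C'$ independent of $k$. The right side tends to $0$, because $U^-\setminus U^+$ is null.

Cover $U^-$ in the larger section by countably many such balls $G$. Choose $k_j\to\infty$ so that $\sum_j\mu(Y_{k_j})<\infty$ for every pair $(M,G)$. For almost every $z$, each $G$ then meets only finitely many of the discs $W_{k_j}(z)$. A uniform limit of a subsequence of these discs is a converging disc that misses $U^-$. It also misses the open set $U^+$, on which the number of forward reflections is locally bounded. So it lies in $\Lambda$.\endofproof

\bigskip

Given $W\subset D$, call a disc in $D$ {\it pure} if it lies in $W$ or in $D\setminus W$.

\bs
{\bf Lemma 3.2.} {\it Let $W\subset D$ be measurable, and assume that for each $\delta$ and $n$ almost all diverging discs in $D$ provided by Lemma 3.1 are pure. Assume also that either the same is true for the converging discs, or $W$ is a union of leaves of a converging foliation. Then $W$ or $D\setminus W$ is a null set.}

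\bs
{\it Proof.} In the second case, after shrinking $D$ slightly and increasing $C_0$, the leaves provide pure converging discs at all points. So one argument covers both cases. Put $\Gamma_n=\Gamma_n^+\cup\Gamma_n^-$.

Call $z$ {\it simple} if its whole trajectory has exactly one tangency, say at time $t$ with normal $\nu$. Near such a point, $\Gamma_n$ lies in a smooth hypersurface with tangent space $\{J:\la J(t),\nu\ra=0\}$. Countably many hypersurfaces of this kind suffice. This tangent space is the symplectic orthogonal of a Jacobi field vanishing at time $t$, so two different tangencies of one trajectory define transversal hypersurfaces. The points with more than one tangency therefore lie in countably many submanifolds of codimension two. It follows that almost every line in $D$ parallel to a coordinate vector $e$ meets each $\Gamma_n$ in a discrete set of simple points, and does so transversally.

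Let $Q\subset D\setminus\Gamma_n$ be compact and $\delta$ small. By Lemma 3.1 and (\ref{meet}), we have $1_W(z)=1_W(z+\delta e)$ for all $z\in Q$ outside a set of measure $C\delta\lambda^n$, where $C$ is independent of $Q$ and $n$. So the total variation of $\partial_e1_W$ on $D\setminus\Gamma_n$ is at most $C\lambda^n$. This variation is the integral, over the lines parallel to $e$, of the number of essential jumps of $1_W$ outside $\Gamma_n$. Hence on almost every line there is an $n$ such that $1_W$ is essentially constant between consecutive points of $\Gamma_n$.

Suppose that the conclusion fails. Then for some $e$ the lines with a jump have positive measure. We obtain one of the above hypersurfaces $\Sigma$, transversal to $e$, a compact set $Z\subset\Sigma$ of simple points with positive area, and $\eta>0$ with the following property, after reversing $e$ if necessary. For $z\in Z$ and almost all $s\in(0,\eta)$ we have $z-se\in W$ and $z+se\notin W$. By the theorems of Lebesgue and Egorov we may reduce $Z$ so that, uniformly in $z\in Z$ as $r\to0$,
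\begin{equation}\label{half}
\begin{array}{c}
\mbox{$W\cap B(z,r)$ differs by a set of measure $o(r^m)$}\\
\mbox{from the half-ball on the negative side of $T_z\Sigma$.}
\end{array}
\end{equation}

Assume that the tangency defining $\Sigma$ is in the future; otherwise interchange the two kinds of discs. For each $n$, some neighbourhood of $Z$ misses $\Gamma^-_n$ and meets $\Gamma_n^+$ only in $\Sigma$. The space $T_z\Sigma$ contains all Jacobi fields that vanish at the time of tangency. These form a graph $\delta\xi=B\,\delta y$ with $B$ negative definite. So $T_z\Sigma$ has an equation $\la u,\delta\xi-B\,\delta y\ra=0$ with $|u|=1$, and we choose the sign so that the left side is positive on $e$. On a diverging disc the left side increases at rate at least $1/C_0$ when $y$ moves in the direction $u$. Hence there is $\beta>0$ with the following property. Every diverging disc of radius $r$, centred within $\beta r$ of $z\in Z$, contains a point $w$ at half its radius which lies on the positive side of $T_z\Sigma$ at distance at least $\beta r$.

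Fix $\gamma>0$ small compared with $\beta/(AC)$. The set $E^-(r,n)\cup E^+(A\gamma r,n)$ has measure $O(r\lambda^n)$. There are at least $c\,r^{1-m}$ disjoint balls of radius $(C_0+3)r$ centred on $Z$. In one of them, centred at $z$ say, this set has measure $O(\lambda^nr^m)$.

Take $n$ large and then $r$ small. By (\ref{half}) there is $z_1\in W$ within $\beta r$ of $z$ that has a pure diverging disc of radius $r$. Let $w$ be the point of this disc described above. By (\ref{half}) again, there is $z_2\notin W$ within $\gamma r$ of $w$ that has a pure converging disc of radius $A\gamma r$. Lemma 3.1 applies to $z_2$ because $\dist(z_2,\Gamma^+_n)\geq\beta r/2$. The two discs intersect by (\ref{meet}), a contradiction.\endofproof

\bigskip

The following consequence is derived in \cite{NS3} from the ergodicity of closed dispersing billiards.

\bs
{\bf Proposition 3.3.} {\it The set $U^+\cap U^-$ has full measure in $\Omega_K\times\sd$.}

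\bs
{\it Proof.} By Lemma 3.1, the set $W=\Lambda\cap D$ satisfies the assumptions of Lemma 3.2 for every section $D$. So near each point $\Lambda$ has either zero or full measure. Since $\Omega_K\times\sd$ is connected and $\Lambda$ is bounded, $\Lambda$ is null. It remains to recall that $U^+$ and $U^-$ differ by a null set.\endofproof

\bs
{\it Proof of Proposition 1.4.} Let $R$ be large and $l=R^{1/3}$. We first choose finitely many centres on the sphere $|x|=R+1/2$, at mutual distances at least $3$, so that every great circle arc of length $l/2$ passes within $1/4$ of a centre. Take a Poisson process of intensity one on this sphere, and keep the points that have no other point within distance $3$. On a given arc consider points spaced $10$ apart. Each has a kept point within $1/8$ with probability bounded below, and these events are independent. So the arc fails to pass within $1/8$ of a kept point with probability at most $e^{-cl}$. Polynomially many arcs approximate all arcs to within $1/8$, so the required centres exist for large $R$.

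Let $K$ be the union of the unit balls with these centres. Every segment of length $l$ issued tangentially from the sphere $|x|=R$ passes within $3/4$ of a centre. At a point $x\in\dk$ with $|x|\leq R+1/4$, the outward normal satisfies
$$\la x,\nu\ra=\tfrac12\big(|x|^2-(R+1/2)^2+1\big)\leq-R/5 .$$

We claim that no trajectory $x(t)$ has $\min|x(t)|=R$. Suppose that this minimum is attained at $t=0$, and put $v=\dot x$ and $u=\la x,v\ra$. Between reflections $\dot u=1$. A reflection in $|x|\leq R+1/4$ decreases $u$ by at least $R|\Delta v|/5$. In particular there is no reflection at $t=0$, and $u(0)=0$. It follows that $u\leq t$ and $|x|^2\leq R^2+t^2\leq(R+1/4)^2$ on $[0,2l]$.

On $[0,l]$ we must have $\sum|\Delta v|\geq1/(5l)$. Otherwise the trajectory would stay within $1/5$ of the tangent segment, and so enter a ball. Hence $u\leq t-R/(25l)$ on $[l,2l]$, and
$$|x(2l)|^2-R^2=2\int_0^{2l}u\,dt\leq4l^2-2R/25<0 .$$
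This proves the claim.

The function $\min|x(t)|$ is continuous on the set of non-trapped incoming vectors. It exceeds $R$ on some free rays, and by Proposition 3.3 it also takes values below $R$. Since it omits the value $R$, that set is disconnected.\endofproof

\section{Proof of Theorem 1.2}

We begin with the unique continuation property. Let $D$ be a section and $O\subset D$ a regular open set with boundary $F\neq\emptyset$.

\bs
{\bf Definition.} A smooth foliation of $D$ {\it crosses} $F$ if every open set meeting $F$ contains a non-empty open set which is a union of connected open parts of leaves, each meeting $F$. A countable subring $\cB$ of $C^\infty(D)$ is {\it quasi-analytic} if every $f\in\cB$ that is flat (vanishes to infinite order) on a piece of $F$ vanishes identically near some point of this piece.

\bigskip

Notice that
\begin{equation}\label{dich}
\begin{array}{c}
\mbox{if a foliation does not cross $F$, then}\\
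\mbox{$O$ is a union of leaves in some ball meeting $F$.}
\end{array}
\end{equation}
Indeed, take a foliated box that meets $F$ and lies in an open set violating the definition. No leaf of the box meets both $O$ and $D\setminus\overline O$, for then all nearby leaves would meet $F$. So the union of the leaves meeting $O$ is an open subset of $\overline O$, and hence of $O$.

The next lemma adapts the classical minimal polynomial argument for the constants of a differential field (cf. \cite{Ko}).

\bs
{\bf Lemma 4.1.} {\it Let $\cB$ be quasi-analytic and $h\in C^\infty(D)$. Let $X_1,X_2,\dots$ be finitely many smooth vector fields on $D\times\R$, polynomial in the last variable $T$, which map $\cB[T]$ into itself and are tangent to the graph $T=h(z)$. Assume that their restrictions to the graph, viewed as fields on $D$, span the tangent spaces of a foliation that crosses $F$. Then $\cB[h]$ is quasi-analytic.}

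\bs
{\it Proof.} Let $P\in\cB[T]$, and let $P(h)$ be flat on a piece of $F$. The order of vanishing of a smooth function is upper semicontinuous, and $\cB[h]$ is countable. By Baire's theorem the piece contains a point $z_0$ such that:

\ms
(i) every element of $\cB[h]$ has constant order, finite or infinite, on $F$ near $z_0$;

\noindent
(ii) every element of $\cB$ that is flat at $z_0$ vanishes near $z_0$.

\medskip

By (ii) the ring $\cB_0$ of germs of $\cB$ at $z_0$ is an integral domain. Suppose that some non-zero element of $\cB_0$ vanishes at $z_0$. By (i), one of its derivatives vanishes on $F$ near $z_0$ and has non-zero gradient. By (F2), $F$ is then locally a smooth hypersurface $\{s=0\}$ with $ds\neq0$. If there is no such element, put $s=1$. In both cases (i) shows that every non-zero element of $\cB_0$ is a power of $s$ times a non-vanishing smooth germ.

Let $I$ be the ideal of those $p\in\cB_0[T]$ for which $p(h)$ is flat at $z_0$. It contains $P$ and is preserved by each $X_i$. If $I=0$, we are done. Otherwise let $p$ be a non-zero element of $I$ of least degree. Division with remainder gives
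$$bP=qp,\qquad b\,X_ip=q_ip$$
for some non-zero $b\in\cB_0$ and some $q,q_i\in\cB_0[T]$.

Write $p=s^kp_1$, where $p_1$ has smooth coefficients that do not all vanish at $z_0$. Then $X_ip_1=s^{-j}Q_ip_1$, where $j\geq0$ and $Q_i$ is a polynomial in $T$ with smooth coefficients. Suppose that $F=\{s=0\}$ and $j>0$. Then $Q_ip_1=0$ at the points of $F$. Since $\R[T]$ has no zero divisors, $Q_i$ vanishes on $F$, and $j$ can be lowered. So we may take $j=0$.

The function $r=p_1(h)$ is flat on $F$ near $z_0$ and satisfies the linear equations
$$X_ir=Q_i(h)\,r$$
with smooth coefficients. It therefore vanishes on every connected part of a leaf near $z_0$ that meets $F$. As the foliation crosses $F$, we get $r=0$ on an open set that meets $F$ arbitrarily close to $z_0$. On this set $bP(h)=0$, and hence $P(h)=0$.\endofproof

\bs
{\bf Lemma 4.2.} {\it Let $D$ be based in $\Omega_K\cap\Omega_L$, and let all forward trajectories from $D$, for both $K$ and $L$, escape without tangencies. Assume that the level sets of each of their reflection points form a foliation that crosses $F$. If $e_K^+=e_L^+$ on $O$, then $e^+_K=e_L^+$ near some point of $F$.}

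\bs
{\it Proof.} Call a quasi-analytic ring {\it admissible} if it is closed under partial derivatives and contains the inverses of its nowhere vanishing elements. Adjoining such inverses does not affect quasi-analyticity.

Each segment of the trajectory of $z$ has the form $a(z)+tv(z)$, where $t$ is the time. For the first segment $a$ and $v$ are real analytic, so their components lie in an admissible ring. We show that if the components of $a$ and $v$ for one segment lie in an admissible ring $\cB$, then those for the next segment lie in a larger admissible ring.

Let $x=a+hv$ be the next reflection point. The map $(z,T)\mapsto(a+Tv,v)$ is a local diffeomorphism from $D\times\R$ to $\R^d\times\sd$. Let $X_i$ be the pull-back of the vector field that fixes the point and moves $v$ by $Y_i$, the projection of the $i$th coordinate vector to $v^\perp$. With $\tau=\la a,v\ra$ and $a^\perp=a-\tau v$, we have
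$$X_iv=Y_i,\qquad X_ia^\perp=-\la a^\perp,Y_i\ra v-(T+\tau)Y_i,\qquad X_i(T+\tau)=\la a^\perp,Y_i\ra .$$
The map $z\mapsto(a^\perp,v)$ is an immersion, so its differential has a left inverse with entries in $\cB$. Hence the $X_i$ have coefficients in $\cB[T]$. They are tangent to the graph of $h$, and on it they span the tangent spaces to the level sets of $x$. By Lemma 4.1, $\cB[h]$ is quasi-analytic.

Extend the unit normal $\nu$ smoothly off the boundary, and let $g$ run over its components and all their partial derivatives. The restricted fields $X_i$ on $D$ preserve $\cB[h]$ and annihilate each function $g(x)$. So Lemma 4.1, applied to these fields with zero $T$-component, lets us adjoin the functions $g(x)$ one at a time. The union of the resulting rings is quasi-analytic. Adjoin the inverses of its nowhere vanishing elements. Since
$$dh=-\la\nu,da+h\,dv\ra/\la\nu,v\ra ,$$
the ring obtained is admissible. It contains the components of $v'=v-2\la v,\nu\ra\nu$ and $a'=x-hv'$, as required.

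Apply this step to the reflections at $\dk$, and then, starting again from the first segment, to those at $\dl$. We get a quasi-analytic ring containing the components of $e_K^+-e_L^+$. They vanish on $O$, so they are flat on $F$. Treating them in turn on smaller and smaller pieces of $F$ proves the lemma.\endofproof

\bigskip

Assume now that $K$ and $L$ have the same scattering map. By continuity, for every scattering ray of $K$ there is one of $L$ with the same two asymptotes. Let $\Omega$ be the unbounded component of $\Omega_K\cap\Omega_L$, and put $S\Omega=\Omega\times\sd$. For $\sigma\in S\Omega\cap U_K^+\cap U_K^-$ the conditions
$$e_K^+(\sigma)=e_L^+(\sigma)\qquad\mbox{and}\qquad e_K^-(\sigma)=e_L^-(\sigma)$$
are then equivalent. Let $\cE$ be the set of such $\sigma$ for which they hold. From now on $O$ is the interior of the closure of $\cE$ in $S\Omega$, and $F$ is its boundary in $S\Omega$. Continuity of the trajectories gives
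\begin{equation}\label{agree}
e_K^\pm=e_L^\pm\quad\mbox{on }\ \overline O\cap U_K^\pm ,
\end{equation}
including the fact that the right side is defined.

The set $O$ is invariant under time reversal and under free motion within $\Omega$. So it meets every section in a regular open set. A vector based far from the obstacles has a free forward or backward ray, so by Proposition 3.3 all such vectors lie in $O$.

\bs
{\bf Lemma 4.3.} {\it Every section $D\subset U_K^+$ meeting $F$ contains a ball that meets $F$ and in which $O$ is a union of leaves of a converging foliation. The same holds for $U_K^-$ and a diverging foliation.}

\bs
{\it Proof.} By (\ref{agree}) we may shrink $D$ so that $D\subset U_L^+$. There are two cases.

\ms
{\bf Case 1.} For some point of $F\cap D$, neither forward trajectory has a tangency. Shrink $D$ so that this holds on all of $D$. If $e_K^+=e_L^+$ near a point of $F$, then this point lies in $O$, which is absurd. So by Lemma 4.2 the level sets of some reflection point do not cross $F$. They form a converging foliation, and (\ref{dich}) applies.

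\ms
{\bf Case 2.} For every point of $F\cap D$, one of the forward trajectories has a tangency. Follow the trajectories back from their first tangency. This covers $F\cap D$ by the images of countably many smooth maps $\psi$, defined on open subsets of the unit tangent bundles of $\dk$ and $\dl$, which have dimension $m-1$. Split their domains into countably many compact sets, such that each either consists of critical points of $\psi$ or has a neighbourhood on which $\psi$ is an embedding.

By Baire's theorem, the image of one of these sets contains a piece of $F$. The critical values have zero $(m-1)$-dimensional Hausdorff measure, so by (F1) the set is of the second kind. By (F2), $O$ is locally one side of a smooth hypersurface $\Sigma$ of rays tangent to the boundary.

If the tangency occurs at time $t>0$ with normal $\nu$, then the tangent space of $\Sigma$ is $\{J:\la J(t),\nu\ra=0\}$. It contains the $(d-1)$-dimensional space $\{J:J(t)=0\}$, on which $\la\delta y,\delta\xi\ra$ is negative definite. In coordinates that straighten $\Sigma$, the translates of this space give the required foliation near the point.

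\medskip

The second statement follows by time reversal.\endofproof

\bigskip

We now show that $F=\emptyset$. Suppose that a section $D$ meets $F$. In every ball meeting $F$, both $O$ and its complement have positive measure, so the conclusion of Lemma 3.2 fails there for $W=O$. By Proposition 3.3, almost all converging discs of Lemma 3.1 lie in $U_K^+$, and almost all diverging ones lie in $U_K^-$. A disc that misses $F$ is pure, being connected.

If $F\cap D\subset\Lambda$, then all these discs are pure, contrary to Lemma 3.2. So $F$ meets $U_K^+\cup U_K^-$, and after reversing time we may assume that it meets $U_K^+$. Lemma 4.3 gives a ball $D'$ meeting $F$ in which $O$ is a union of leaves of a converging foliation.

If $F\cap D'$ misses $U_K^-$, then the diverging discs in $D'$ are pure, again contrary to Lemma 3.2. So $F\cap D'$ meets $U_K^-$. Lemma 4.3 now gives a ball $D''\subset D'$ meeting $F$ in which $O$ is also a union of leaves of a diverging foliation. By (\ref{meet}), a small neighbourhood of a point of $F\cap D''$ is then contained in $O$ or disjoint from $O$. This contradiction shows that $F=\emptyset$. Since $S\Omega$ is connected, $O=S\Omega$.

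It remains to identify the boundaries. Let $x\in\partial\Omega$, and suppose that $x$ belongs to only one of the obstacles. Choose $\sigma,\sigma'\in S\Omega$ shortly before and after a transversal reflection at this obstacle near $x$, separated by time $\tau$. By Proposition 3.3 we may take both in $U_K^+$. For this obstacle, the outgoing asymptote of $\sigma'$ is that of $\sigma$ shifted by time $\tau$. By (\ref{agree}) the same is true for the other obstacle, so its trajectory from $\sigma$ also reaches $\sigma'$ at time $\tau$. This is impossible, because that trajectory is straight near $x$.

Thus $\partial\Omega\subset\dk\cap\dl$. So $\Omega$ is open and closed in each of the connected sets $\Omega_K$ and $\Omega_L$, and $K=L$.\endofproof

\section{Proof of Theorem 1.5}

Here no convexity is assumed. Mirrors depend on functions of $d-1$ variables, while symplectic maps of lines depend on functions of $2d-2$ variables; for the question which maps are realized by mirrors, see \cite{PTT}. We exploit this disparity by counting jets. The use of multijet transversality for billiards follows \cite{PS}.

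A {\it mirror system} of length $k\geq0$ consists of germs of smooth hypersurfaces at points $x_1,\dots,x_k$, with $x_i\neq x_{i+1}$, and of an oriented line that is reflected transversally at these points in turn. It defines the germ ${\cal R}$ of a symplectic map from incoming to outgoing lines. The reflection point $x_i$ is a submersion from the nearby incoming lines to the $i$th mirror, and $P_i=\ker dx_i$ is a Lagrangian subspace. Call the system {\it general} if the points $x_i$ are pairwise distinct and so are the spaces $P_i$.

\bs
{\bf Lemma 5.1.} {\it There is a residual set $\cG$ of obstacles such that, for $K\in\cG$, every system formed by germs of $\dk$ at $k\geq1$ distinct points has the following properties.}

(a) {\it There are no points $x$ on the incoming line and $x'\neq x_k$ on the outgoing line such that ${\cal R}$ sends all nearby lines through $x$ to lines through $x'$.}

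(b) {\it If the system is general, and another general system with arbitrary mirrors and spaces $\bar P_1,\dots,\bar P_l$ defines the same germ ${\cal R}$, then each $P_i$ is one of the $\bar P_j$.}

\bs
{\it Proof.} The incoming line and the $n$-jets of the mirrors determine the $(n-1)$-jet of ${\cal R}$ algebraically. Let $n\geq3$, and displace the $i$th mirror along its normal by a homogeneous polynomial $p_i$ of degree $n$ on its tangent plane. Modulo terms of order $n$, this leaves the reflection point unchanged and adds $\pm2\cos\varphi_i\nabla p_i$ to the tangential part of the reflected direction. So the $(n-1)$-jet of ${\cal R}$ is replaced by that of ${\cal R}\circ({\rm id}+X)$, where $X$ is the Hamiltonian field of
\begin{equation}\label{ham}
\sum_{i=1}^kw_i\,p_i\circ dx_i,\qquad w_i=\pm2\cos\varphi_i\neq0 .
\end{equation}

Let $h_n$ be the dimension of the space of homogeneous polynomials of degree $n$ in $d-1$ variables. Fix $k$, and in case (b) also $l$. Consider the data consisting of the incoming line, the $n$-jets of all mirrors, and in case (a) the points $x,x'$. Let $Y_n$ be the set of data that violate the statement at the level of $(n-1)$-jets of the maps. This set is semi-algebraic. We claim that the fibres of the projection $Y_n\to Y_{n-1}$ have dimension at most $(k-1)h_n+o(h_n)$, uniformly.

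In case (a), let $P$ be the Lagrangian tangent space to the family of lines through $x$. Two points of a fibre differ by polynomials $p_i$ for which $X$ is tangent to $P$, that is, (\ref{ham}) vanishes on $P$. Since $x'\neq x_k$, the map $dx_k$ is injective on $P$. So $p_k$ is determined by the other $p_i$, and the claim follows.

In case (b), two points of a fibre differ by a solution of
$$\sum_iw_i\,p_i\circ dx_i-\sum_j\bar w_j\,\bar p_j\circ d\bar x_j=0 .$$
Combine the pairs of terms with $P_i=\bar P_j$. There are at most $k-1$ such pairs. We get a relation $\sum_\alpha Q_\alpha=0$, where the polynomial $Q_\alpha$ is invariant under translations by a Lagrangian space $V_\alpha$, and these spaces are distinct. Fix $\alpha$, and choose $u_\beta\in V_\beta\setminus V_\alpha$ for each $\beta\neq\alpha$. Then
$$\Big(\prod_{\beta\neq\alpha}\partial_{u_\beta}\Big)Q_\alpha=0 .$$
Each $\partial_{u_\beta}$ is surjective on the polynomials on the quotient by $V_\alpha$. So $Q_\alpha$ lies in a space of dimension at most $h_n-h_{n-k-l}=o(h_n)$. Each combined pair contributes $h_n$ further parameters, which proves the claim.

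It follows that $\dim Y_n\leq(k-1+o(1))(h_0+\dots+h_n)$. The space of $k$-tuples of $n$-jets of hypersurfaces has dimension at least $k(h_0+\dots+h_n)$. So for large $n$ the projection of $Y_n$ to this space is a finite union of submanifolds of codimension greater than $k(d-1)$. By the multijet transversality theorem (\cite{GG}, Ch. II), for a residual set of embeddings of the boundary the $n$-jets at any $k$ distinct points avoid these submanifolds. Intersect these residual sets over all $k$ and $l$.\endofproof

\bigskip

Let $K\in\cG$, and consider an open family of lines reflected in turn at given parts of $\dk$. We claim that the lines giving general systems form an open dense subset. If two reflection points agree on an open set, then so do the corresponding spaces. It is therefore enough to rule out that $P_i=P_j$ on an open set for some $i<j$.

Take such a pair with $j-i$ minimal. Then $j\geq i+2$, since $x_i\neq x_{i+1}$. The level sets of $x_i$ and $x_j$ coincide, so the mirrors in between send the lines through $x_i$ to lines through $x_j$. By minimality, the points $x_{i+1},\dots,x_{j-1}$ are distinct for some line of the open set. This contradicts Lemma 5.1(a), and the claim follows.

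We now prove part (a) of the theorem. Restrict to a connected open set of incoming lines on which the two maps agree, and suppose that the rays are not all the same. Remove the initial reflections that are identical for $K$ and $L$ on this set. The remaining systems, with points $x_i\in\dk$ and $\bar x_j\in\dl$, still define the same map of lines. On a smaller open set both are general, and they do not begin with the same point. By Lemma 5.1(b), applied to $K$ and to $L$, they have the same collection of spaces. In particular both are non-empty, and $x_1\neq\bar x_1$.

Shrinking the set again, we have $\bar P_1=P_i$ for a fixed $i$. Here $i\geq2$, since $x_1$ and $\bar x_1$ are distinct points of the incoming line. So the mirrors at $x_1,\dots,x_{i-1}$ send the lines through $\bar x_1$ to lines through $x_i$. This contradicts Lemma 5.1(a), and part (a) is proved.

For part (b), the maps $\cS_K$ and $\cS_L$ are defined and equal on an open set of full measure. The rays from this set are common to $K$ and $L$, and their reflection points are dense in both $\cA_K$ and $\cA_L$. So $\cA_K=\cA_L$. If the trapped vectors of $K$ have measure zero, then almost every vector over $\Omega_K$ lies on one of these common rays. Hence $\dk\subset\dl$, and the interior of $L$ misses $\Omega_K$. So $\Omega_K$ is an open and closed subset of $\Omega_L$, and $K=L$.\endofproof

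\end{document}
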